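\documentclass[a4paper,11pt,fleqn]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\allowdisplaybreaks
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\XX}{\mathcal X}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gra}{\operatorname{gra}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\scal}[2]{\langle #1\mid #2\rangle}
\newcommand{\EC}[2]{\mathsf E(#1\mid #2)}
\newcommand{\xb}{\overline{x}}
\newcommand{\zb}{\overline{z}}
\newcommand{\eb}{\overline{\varepsilon}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
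\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\rm(\roman*),itemsep=1pt}

\begin{document}

\title{\sffamily Averaging Inside the Resolvent: Asymptotically Efficient
Stochastic Forward-Backward Splitting for Monotone Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We seek a zero of the sum of a maximally monotone operator and a cocoercive
operator in a Hilbert space, when the latter is observed through unbiased
samples whose variance does not vanish. We introduce a splitting method in
which the resolvent is applied to a running average and the averaging is then
undone. It uses one sample and one resolvent per iteration, and it converges
weakly almost surely on every solvable problem. Our main result assumes an
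error bound at the solution and smoothness of the cocoercive operator at that
point. It states that, almost surely, the $n$th iterate solves the inclusion
perturbed by the empirical mean of the noise, up to a residual $o(n^{-1/2})$.
The iterates thus have the limit law of sample average approximation, whether
or not this law is Gaussian, and their residuals are asymptotically optimal.
No structure is imposed on the set-valued operator. In particular, we use
neither an active manifold nor strict complementarity, without which the usual
Polyak--Ruppert average can fail to be $\sqrt n$-consistent. A primal-dual
method with the same properties is derived.
\end{abstract}

\section{Introduction}

In what follows, $\HH$ is a separable real Hilbert space, $\scal{\cdot}{\cdot}$
is its scalar product, and $\|\cdot\|$ is its norm. We are concerned with the
following problem, which models constrained and regularized minimization,
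variational inequalities, and primal-dual optimality systems \cite{BC}.

\begin{problem}\label{prob:1}
Let $A\colon\HH\to2^{\HH}$ be maximally monotone, let $\vartheta>0$, and let
$B\colon\HH\to\HH$ satisfy
\begin{equation}
(\forall x\in\HH)(\forall y\in\HH)\quad
\scal{x-y}{Bx-By}\geq\vartheta\|Bx-By\|^2.
\end{equation}
Assuming that $F=\{x\in\HH\mid 0\in Ax+Bx\}$ is nonempty, find a point in $F$.
\end{problem}

When $Bx_n$ can only be estimated by a random vector $u_n$, the classical
approach is the stochastic forward-backward iteration
\begin{equation}\label{e:sfb}
x_{n+1}=x_n+\lambda_n\big(J_{\gamma_nA}(x_n-\gamma_nu_n)-x_n\big),
\quad\text{where}\quad J_{\gamma_nA}=(\Id+\gamma_nA)^{-1}.
\end{equation}
Combettes and Pesquet \cite{CP} proved that it converges weakly almost surely
with nonvanishing parameters $\gamma_n$, provided that the variance of $u_n$
decays. In their example, this decay is obtained by letting $u_n$ be an average
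over a growing data set.

Suppose instead that $Bx=\EE\,b(x,\xi)$ and that independent samples
$\xi_1,\xi_2,\dots$ arrive one at a time. One would like to know whether a
splitting method that uses each sample once can be as accurate as a method that
keeps all the data. The benchmark is the sample average approximation
$\widehat x_n$, which solves $0\in Ax+n^{-1}\sum_{k=1}^nb(x,\xi_k)$. Under
standard regularity conditions at a solution $\xb$, it behaves to first order
like a solution to
\begin{equation}\label{e:bench}
0\in Ax+Bx+\eb_n,\quad\text{where}\quad
\eb_n=\frac1n\sum_{k=1}^n\big(b(\xb,\xi_k)-B\xb\big);
\end{equation}
see \cite{KR,Shap}. The limit law of $\sqrt n(\widehat x_n-\xb)$ is then the
image of a Gaussian law under a map which is in general nonlinear.

If $A=0$, averaging the iterates of \eqref{e:sfb} attains this benchmark; this
is the theorem of Polyak, Juditsky, and Ruppert \cite{PJ,Rupp}. Duchi and Ruan
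\cite{DR} treated nonlinear programs. Davis, Drusvyatskiy, and Jiang \cite{DDJ}
then proved that the averaged iterates of the stochastic forward-backward method
are asymptotically optimal for a broad class of nonsmooth problems. These
results are finite-dimensional. They assume that the solution lies on a smooth
active manifold and that strict complementarity holds, so that the problem is
locally a smooth equation. This restriction reflects a real defect of averaging.
For a quadratic on a half-line, the averaged iterates can miss even the rate
$n^{-1/2}$ (Example~\ref{ex:1}). The reason is that an average of points in the
graph of $A$ need not lie in that graph.

We propose to place the averages, and not the iterates, in the graph of $A$.

\begin{algorithm}\label{algo:1}
In the setting of Problem~\ref{prob:1}, let $\gamma\in\left]0,2\vartheta\right[$
and let $(\lambda_n)_{n\geq1}$ be a sequence in $\left]0,1\right]$ such that
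\begin{equation}\label{e:lam}
(\sqrt n\lambda_n)_{n\geq1}\;\text{is nonincreasing},\quad
(n\lambda_n)_{n\geq1}\;\text{is nondecreasing},\quad
\sum_{n\geq1}\lambda_n^2<+\infty.
\end{equation}
Let $s_1\in\HH$, set $z_0=x_0=0$, and iterate
\begin{equation}\label{e:algo}
\begin{array}{l}
\text{for}\;n=1,2,\dots\\
\left\lfloor
\begin{array}{l}
z_n=z_{n-1}+(s_n-z_{n-1})/n\\
x_n=J_{\gamma A}z_n\\
w_n=nx_n-(n-1)x_{n-1}\\
u_n\;\text{is a stochastic approximation to}\;Bw_n\\
s_{n+1}=s_n+\lambda_n(w_n-\gamma u_n-s_n).
\end{array}
\right.
\end{array}
\end{equation}
\end{algorithm}

Here $z_n$ is the mean of $s_1,\dots,s_n$, while $x_n$ is both the mean of the
query points $w_1,\dots,w_n$ and an output of the resolvent. The algorithm
stores a fixed number of vectors and forms no Jacobian. If $A=0$, it is the
Robbins--Monro method with Polyak--Ruppert averaging.

Our aim is to show that this method attains the benchmark \eqref{e:bench} for an
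arbitrary maximally monotone operator $A$. We first prove that $(x_n)_{n\geq1}$
converges weakly almost surely to a point in $F$, with no further assumption on
Problem~\ref{prob:1}. We then prove that, if an error bound holds at $\xb$ and
$B$ is smooth at $\xb$, then almost surely
\begin{equation}\label{e:main0}
0\in Ax_n+Bx_n+\eb_n+o(n^{-1/2}).
\end{equation}
The error bound holds, for instance, under quadratic growth, and a single
sequence $(\lambda_n)_{n\geq1}$ works for all problems. We know of no earlier
method with one evaluation per sample that satisfies \eqref{e:main0} for a
general $A$, even when $\HH$ is finite-dimensional and $A+B$ is strongly
monotone.

Section~\ref{sec:2} fixes notation. Section~\ref{sec:3} shows that conjugating
a resolvent by averaging preserves enough monotonicity to yield a Fej\'er-type
inequality. The convergence and efficiency theorems are proved in
Section~\ref{sec:4}. Section~\ref{sec:5} contains a primal-dual method and two
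examples.

\section{Notation}\label{sec:2}

We follow \cite{BC} for monotone operator theory. The graph of $A$ is $\gra A$,
and $\rightharpoonup$ denotes weak convergence. The resolvent $J_{\gamma A}$ is
firmly nonexpansive. The operator $A+B$ of Problem~\ref{prob:1} is maximally
monotone, so its graph is sequentially closed in the weak$\times$strong
topology. An operator $A$ is demiregular at $x$ if the conditions
$(x_n,v_n)\in\gra A$, $x_n\rightharpoonup x$, and $v_n\to v\in Ax$ imply that
$x_n\to x$.

Random variables are defined on a complete probability space with a filtration
$(\XX_n)_{n\geq1}$, and $\Rightarrow$ denotes convergence in law. Relations
between random variables hold almost surely (a.s.). The symbols $O$ and $o$ are
used pathwise, so their constants may be random. We write $a_n\lesssim b_n$ if
$a_n=O((1+\ln n)^jb_n)$ a.s.\ for some integer $j$.

We use Kronecker's lemma in the following form. If $(t_n)$ is positive and
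nondecreasing and $\sum c_n/t_n$ converges in $\HH$, then
$\sum_{k\leq n}c_k=O(t_n)$, and $\sum_{k\leq n}c_k=o(t_n)$ if $t_n\to+\infty$.

\begin{lemma}\label{l:prob}
The following hold.
\begin{enumerate}
\item\label{l:RS}
Let $a_n,b_n,\chi_n,\zeta_n$ be nonnegative and $\XX_n$-measurable. Suppose that
$\sum(\chi_n+\zeta_n)<+\infty$ a.s.\ and that
$\EC{a_{n+1}}{\XX_n}+b_n\leq(1+\chi_n)a_n+\zeta_n$ for every $n$. Then $(a_n)$
converges and $\sum b_n<+\infty$ a.s.
\item\label{l:MC}
Let $e_n$ be square integrable, $\HH$-valued, and $\XX_{n+1}$-measurable, with
$\EC{e_n}{\XX_n}=0$. If $\sum\EC{\|e_n\|^2}{\XX_n}<+\infty$ a.s., then $\sum e_n$
converges and $\sum\|e_n\|^2<+\infty$ a.s.
\item\label{l:MB}
Let $(e_n)$ be as in the first sentence of \ref{l:MC}, with
$\sup_n\EC{\|e_n\|^2}{\XX_n}<+\infty$ a.s. Let $h_n$ be $\HH$-valued and
$\XX_n$-measurable, with $\|h_n\|$ growing a.s.\ at most polynomially. Then
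\begin{equation}
\Big\|\sum_{k\leq n}e_k\Big\|\lesssim\sqrt n\quad\text{and}\quad
\Big|\sum_{k\leq n}\scal{h_k}{e_k}\Big|\lesssim
1+\Big(\sum_{k\leq n}\|h_k\|^2\Big)^{1/2}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Item \ref{l:RS} is the Robbins--Siegmund theorem \cite{RS}. Item \ref{l:MC}
follows by stopping from the convergence of $L^2$-bounded martingales in
Hilbert spaces, and from \ref{l:RS} applied to $a_n=\sum_{k<n}\|e_k\|^2$. For
\ref{l:MB}, set $q_n=3+\sum_{k\leq n}\|h_k\|^2$. Then
$\sum\|h_k\|^2/(q_k\ln^2q_k)\leq\int_3^{+\infty}dt/(t\ln^2t)<+\infty$. By
\ref{l:MC}, $\sum\scal{h_k}{e_k}/(\sqrt{q_k}\ln q_k)$ converges, and so does
$\sum e_k/(\sqrt k\ln(k+1))$. Kronecker's lemma gives both bounds, since
$\ln q_n=O(1+\ln n)$.
\end{proof}

\section{An averaging principle}\label{sec:3}

The results of this section are deterministic. The first one says that, if the
running means of two sequences lie in the graph of a monotone operator, then the
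sequences themselves satisfy the monotonicity inequality up to a telescoping
term.

\begin{lemma}\label{l:pass}
Let $A$ be monotone, let $0\in Ap$, and let $(w_n)_{n\geq1}$ and
$(y_n)_{n\geq1}$ be sequences in $\HH$ whose means $x_n=n^{-1}\sum_{k\leq n}w_k$
and $v_n=n^{-1}\sum_{k\leq n}y_k$ satisfy $v_n\in Ax_n$. Set $\varphi_0=0$ and
$\varphi_n=n\scal{x_n-p}{v_n}$. Then, for every $n\geq1$,
\begin{equation}
\varphi_n\geq0\quad\text{and}\quad
\scal{w_n-p}{y_n}\geq\varphi_n-\varphi_{n-1}.
\end{equation}
\end{lemma}
\begin{proof}
The first inequality is monotonicity, and the second is an equality if $n=1$.
For $n\geq2$, we have $w_n-p=n(x_n-p)-(n-1)(x_{n-1}-p)$ and
$y_n=nv_n-(n-1)v_{n-1}$. Expanding gives
\begin{equation}
\scal{w_n-p}{y_n}=\varphi_n-\varphi_{n-1}
+n(n-1)\scal{x_n-x_{n-1}}{v_n-v_{n-1}},
\end{equation}
and the last term is nonnegative.
\end{proof}

We associate with Algorithm~\ref{algo:1} the errors and the residuals
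\begin{equation}\label{e:res}
e_n=u_n-Bw_n\quad\text{and}\quad
r_n=\gamma^{-1}(z_n-x_n)+Bx_n\in Ax_n+Bx_n.
\end{equation}
It is convenient to normalize the problem. If $p,p'\in F$, the monotonicity of
$A$ gives $\scal{p-p'}{Bp-Bp'}\leq0$, whence $Bp=Bp'$. Let $b^*$ be this common
value. Replace $A$, $B$, $u_n$, $s_n$, and $z_n$ by $\gamma(A+b^*)$,
$\gamma(B-b^*)$, $\gamma(u_n-b^*)$, $s_n+\gamma b^*$, and $z_n+\gamma b^*$. This
produces an instance of \eqref{e:algo} with proximal parameter $1$ and
cocoercivity constant $\vartheta/\gamma$. The set $F$ and the points $x_n$ and
$w_n$ are unchanged, while $e_n$ and $r_n$ are multiplied by $\gamma$. In the
proofs we may therefore assume that
\begin{equation}\label{e:norm}
\gamma=1,\quad\vartheta>1/2,\quad\text{and}\quad
(\forall p\in F)\quad Bp=0,\;\;0\in Ap.
\end{equation}
Under \eqref{e:norm}, we set, for $n\geq1$ and $p\in F$,
\begin{equation}\label{e:def}
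\begin{cases}
v_n=z_n-x_n,\quad y_n=s_n-w_n,\quad g_n=y_n+Bw_n\\
\varphi_n(p)=n\scal{x_n-p}{v_n},\quad\varphi_0(p)=0\\
d_n(p)=\|y_n\|^2+(2-\vartheta^{-1})\scal{w_n-p}{Bw_n},\quad
D_n(p)=\sum_{k\leq n}d_k(p).
\end{cases}
\end{equation}
Then $v_n\in Ax_n$ is the mean of $y_1,\dots,y_n$, and
\begin{equation}\label{e:step}
s_{n+1}=s_n-\lambda_n(g_n+e_n).
\end{equation}
We also set $\ell_n=n\lambda_n$ and $\Delta_n=1/\lambda_n-1/\lambda_{n-1}$, with
$1/\lambda_0=0$. By \eqref{e:lam},
\begin{equation}\label{e:lam2}
0\leq\Delta_n\leq\frac1{\ell_n},\quad
\lambda_{n-1}-\lambda_n\geq\frac{\lambda_{n-1}}{2n}\;\;(n\geq2),\quad
\text{and}\quad\frac{\ell_n}{\sqrt n}\;\text{is nonincreasing}.
\end{equation}

\begin{proposition}\label{p:det}
Assume \eqref{e:norm}, let $p\in F$, and omit the argument $p$ in \eqref{e:def}.
There exist $c_0,c_1\geq1$, depending only on $\vartheta$, such that the
following hold for every $n\geq1$.
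\begin{enumerate}
\item\label{p:i}
$\|y_n\|^2$, $\|Bw_n\|^2$, $\|g_n\|^2$, and $\scal{w_n-p}{Bw_n}$ lie in
$[0,c_0d_n]$.
\item\label{p:ii}
$\|s_{n+1}-p\|^2+2\lambda_n\varphi_n+\lambda_nd_n\leq
\|s_n-p\|^2+2\lambda_n\varphi_{n-1}
-2\lambda_n\scal{s_n-p-\lambda_ng_n}{e_n}+\lambda_n^2\|e_n\|^2$.
\item\label{p:iii}
$\|v_n\|^2+\|Bx_n\|^2\leq c_1\big(D_n/n+\|x_n-p\|\sqrt{D_n/n}\big)$.
\item\label{p:iv}
$nr_n+\sum_{k\leq n}e_k=-\lambda_n^{-1}(s_{n+1}-p)+\sum_{k\leq n}\Delta_k(s_k-p)
-\sum_{k\leq n}(Bw_k-Bx_n)$.
\item\label{p:v}
If $n\geq2$, then $\|w_n-p\|\leq\|s_n-p\|+2\|z_{n-1}-p\|$.
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{p:i}: This follows from $2-\vartheta^{-1}>0$ and
$\vartheta\|Bw_n\|^2\leq\scal{w_n-p}{Bw_n}$.

\ref{p:ii}: Since $s_n-p=(w_n-p)+y_n$, Lemma~\ref{l:pass} and cocoercivity yield
\begin{align}
2\scal{s_n-p}{g_n}
&=2\scal{w_n-p}{y_n}+2\scal{w_n-p}{Bw_n}+\|y_n\|^2+\|g_n\|^2-\|Bw_n\|^2\nonumber\\
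&\geq2(\varphi_n-\varphi_{n-1})+d_n+\|g_n\|^2.
\end{align}
As $\lambda_n\leq1$, we get
$\|s_n-p-\lambda_ng_n\|^2\leq\|s_n-p\|^2-2\lambda_n(\varphi_n-\varphi_{n-1})
-\lambda_nd_n$. Now use \eqref{e:step}.

\ref{p:iii}: Set $b_n=n^{-1}\sum_{k\leq n}Bw_k$. By \ref{p:i} and convexity,
$\|v_n\|^2$ and $\|b_n\|^2$ are at most $c_0D_n/n$. Since $x_n$ is the mean of
$w_1,\dots,w_n$,
\begin{align}
\vartheta\|Bx_n-b_n\|^2
&\leq\frac1n\sum_{k\leq n}\scal{w_k-x_n}{Bw_k-Bx_n}
=\frac1n\sum_{k\leq n}\scal{w_k-p}{Bw_k}-\scal{x_n-p}{b_n}\nonumber\\
&\leq c_0D_n/n+\|x_n-p\|\sqrt{c_0D_n/n}.
\end{align}

\ref{p:iv}: We have $\sum_{k\leq n}g_k=nr_n+\sum_{k\leq n}(Bw_k-Bx_n)$. Sum
$g_k+e_k=(s_k-s_{k+1})/\lambda_k$ by parts.

\ref{p:v}: By nonexpansiveness, $\|x_{n-1}-p\|\leq\|z_{n-1}-p\|$ and
$\|w_n-x_{n-1}\|=n\|x_n-x_{n-1}\|\leq n\|z_n-z_{n-1}\|=\|s_n-z_{n-1}\|$.
\end{proof}

\section{An efficient stochastic forward-backward algorithm}\label{sec:4}

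We begin with convergence in the full generality of Problem~\ref{prob:1}.

\begin{theorem}\label{t:1}
In Algorithm~\ref{algo:1}, suppose that there exists $\sigma\geq0$ such that,
for every $n\geq1$, $u_n$ is $\XX_{n+1}$-measurable and square integrable, and
\begin{equation}\label{e:noise}
\EC{u_n}{\XX_n}=Bw_n,\qquad
\EC{\|u_n-Bw_n\|^2}{\XX_n}\leq\sigma^2(1+\|w_n\|^2).
\end{equation}
Then there exists an $F$-valued random variable $x$ such that the following hold
a.s.
\begin{enumerate}
\item\label{t:1i}
$(s_n)$ and $(w_n)$ are bounded, and $r_n\to0$.
\item\label{t:1ii}
$x_n\rightharpoonup x$.
\item\label{t:1iii}
If $A$ or $B$ is demiregular at every point in $F$, then $x_n\to x$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume \eqref{e:norm}. The vectors $s_n,z_n,x_n,w_n$ are $\XX_n$-measurable and
square integrable. For $p\in F$ and $n\geq2$, set
$L_n(p)=\|s_n-p\|^2+2\lambda_{n-1}\varphi_{n-1}(p)$. Since $w_n=s_n-y_n$, we have
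$\|w_n\|^2\leq3(L_n(p)+d_n(p)+\|p\|^2)$. As soon as $6\sigma^2\lambda_n\leq1$,
Proposition~\ref{p:det}\ref{p:ii} and \eqref{e:lam2} therefore give
\begin{equation}
\EC{L_{n+1}(p)}{\XX_n}+\frac{\lambda_n}2d_n(p)
+\frac{\lambda_{n-1}}n\varphi_{n-1}(p)
\leq(1+3\sigma^2\lambda_n^2)L_n(p)+\sigma^2(1+3\|p\|^2)\lambda_n^2.
\end{equation}
By Lemma~\ref{l:prob}\ref{l:RS}, a.s.
\begin{equation}\label{e:sum}
(L_n(p))\;\text{converges},\quad\sum_n\lambda_nd_n(p)<+\infty,\quad\text{and}
\quad\sum_n\lambda_n\scal{x_n-p}{v_n}<+\infty.
\end{equation}
We work on an event of probability one on which \eqref{e:sum} holds for every
$p$ in a countable dense subset $F_0$ of $F$.

\ref{t:1i}: By \eqref{e:sum}, $(s_n)$ is bounded. Hence so are $(z_n)$, $(x_n)$,
and, by Proposition~\ref{p:det}\ref{p:v}, $(w_n)$. Since
$\lambda_n\geq\lambda_1/n$, Kronecker's lemma gives $D_n(p)/n\to0$. By
Proposition~\ref{p:det}\ref{p:iii}, $v_n\to0$ and $Bx_n\to0$, so $r_n\to0$.

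\ref{t:1ii}: By \ref{t:1i}, every weak sequential cluster point of $(x_n)$ lies
in $F$. Let $p,p'\in F_0$ and set $q=p'-p$. We have
\begin{equation}
L_{n+1}(p)-L_{n+1}(p')=2\scal{s_{n+1}+n\lambda_nv_n}{q}+\|p\|^2-\|p'\|^2,
\end{equation}
so $\scal{s_{n+1}+n\lambda_nv_n}{q}$ converges. Moreover, $\scal{v_n}{q}$ is the
difference of the nonnegative numbers $\scal{x_n-p}{v_n}$ and
$\scal{x_n-p'}{v_n}$. Hence $\sum\lambda_n|\scal{v_n}{q}|<+\infty$, and
$n^{-1}\sum_{k\leq n}k\lambda_k\scal{v_k}{q}\to0$ by Kronecker's lemma. Taking
means, we see that $\scal{z_n}{q}$ converges, and so does $\scal{x_n}{q}$. By
boundedness, this extends to every $q\in F-F$. If $x$ and $x'$ are weak
sequential cluster points, the choice $q=x'-x$ gives $x=x'$. The weak limit is
measurable because $\HH$ is separable.

\ref{t:1iii}: We have $v_n\in Ax_n$, $v_n\to0\in Ax$, and $Bx_n\to0=Bx$.
\end{proof}

The next theorem is our main result.

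\begin{theorem}\label{t:2}
In Algorithm~\ref{algo:1}, suppose that the following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{a:a}
$u_n=b(w_n,\xi_n)$, where $(\xi_n)_{n\geq1}$ is i.i.d., $b$ is measurable, and,
for some $\sigma\geq0$ and every $x\in\HH$, $\EE\,b(x,\xi_1)=Bx$ and
$\EE\|b(x,\xi_1)-Bx\|^2\leq\sigma^2(1+\|x\|^2)$.
\item\label{a:b}
There exist $\xb\in F$ and $\kappa,\rho>0$ such that
$\|x-\xb\|\leq\kappa\|r\|$ whenever $r\in Ax+Bx$ and $\|r\|\leq\rho$.
\item\label{a:c}
There exist a bounded linear operator $Q$ and $\alpha\in\left]0,1\right]$ such
that $\|Bx-B\xb-Q(x-\xb)\|=O(\|x-\xb\|^{1+\alpha})$ as $x\to\xb$.
\item\label{a:d}
There exists $\nu>0$ such that
$\EE\|b(x,\xi_1)-b(\xb,\xi_1)\|^2=O(\|x-\xb\|^{\nu})$ as $x\to\xb$.
\end{enumerate}
Then there exists $\delta>0$, depending only on $\gamma$, $\vartheta$, $\kappa$,
and $\alpha$, with the following property. Suppose that one of the following is
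satisfied.
\begin{enumerate}[label=\rm(\alph*),start=5]
\item\label{a:e}
$n\lambda_n=O(n^\delta)$ and $(\ln n)^j=o(n\lambda_n)$ for every integer $j$.
\item\label{a:f}
$\inf_{\|x\|=1}\scal{x}{Qx}>0$ and $\lambda_n=\lambda_1n^{-a}$, where
$1/(1+\alpha)<a<1$.
\end{enumerate}
Set $\varepsilon_k=b(\xb,\xi_k)-B\xb$ and
$\eb_n=n^{-1}\sum_{k\leq n}\varepsilon_k$. Then $x_n\to\xb$ a.s., and the
residuals $r_n\in Ax_n+Bx_n$ of \eqref{e:res} satisfy
\begin{equation}\label{e:main}
r_n=-\eb_n+o(n^{-1/2})\quad\text{a.s.}
\end{equation}
In particular, this holds for every problem satisfying \ref{a:a}--\ref{a:d} if
$\lambda_n=n^{-1}\exp(\sqrt{1+\ln n}-1)$.
\end{theorem}
\begin{proof}
The last sequence satisfies \eqref{e:lam}, and it satisfies \ref{a:e} for every
$\delta>0$. We assume \eqref{e:norm} and, after a translation, that $\xb=0$. We
take $p=0$ in \eqref{e:def} and let $\XX_n$ be generated by
$\xi_1,\dots,\xi_{n-1}$. By Theorem~\ref{t:1}, $(s_n)$, $(w_n)$, and
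$\sigma_n^2=\EC{\|e_n\|^2}{\XX_n}$ are a.s.\ bounded, and $r_n\to0$. Hence
$\|x_n\|\leq\kappa\|r_n\|$ for large $n$, and $x_n\to0$. Since
$v_n=r_n-Bx_n$ and $B$ is Lipschitzian,
\begin{equation}\label{e:zr}
\|z_n\|\leq\big(1+\kappa+\kappa/\vartheta\big)\|r_n\|\quad\text{for large}\;n.
\end{equation}
Under either \ref{a:e} or \ref{a:f}, $\ell_n$ outgrows every power of $\ln n$. We
will take $\delta\leq1/4$, so $\lambda_n=O(n^{-a})$ with $a=3/4$ under
\ref{a:e}, and with the given $a>1/2$ under \ref{a:f}.

\smallskip\noindent\emph{Step 1: a polynomial rate.}
For large $n$, the number $m_n=(\|v_n\|^2+\|Bx_n\|^2)^{1/2}$ satisfies
$\|x_n\|\leq\sqrt2\kappa m_n$. Inserting this in
Proposition~\ref{p:det}\ref{p:iii} gives a quadratic inequality for $m_n$. It
provides a constant $K$, depending only on $\vartheta$ and $\kappa$, such that
a.s.
\begin{equation}\label{e:K}
\|z_n\|^2\leq K^2D_n/n\quad\text{for large}\;n.
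\end{equation}
Set $\eta=1/(8(3K^2+c_0))$ and
\begin{equation}
\Lambda_n=\|s_{n+1}\|^2+2\lambda_n\varphi_n+\tfrac12\lambda_nD_n,\qquad
V_n=\|s_{n+1}-\eta z_n\|^2+2\lambda_n\varphi_n+\tfrac12\lambda_nD_n.
\end{equation}
Thus $0\leq V_n=\Lambda_n-2\eta\scal{z_n}{s_{n+1}}+\eta^2\|z_n\|^2$. For
$n\geq2$, Proposition~\ref{p:det}\ref{p:ii}, \eqref{e:lam2}, \eqref{e:step}, and
the definition of $z_n$ give
\begin{align}
&\EC{\Lambda_n}{\XX_n}-\Lambda_{n-1}\leq-\frac{\lambda_n}2d_n
-\frac{\lambda_{n-1}}n\Big(\varphi_{n-1}+\frac{D_{n-1}}4\Big)
+\lambda_n^2\sigma_n^2,\label{e:L1}\\
&\EC{\scal{z_n}{s_{n+1}}}{\XX_n}-\scal{z_{n-1}}{s_n}
=\frac{\|s_n\|^2-\scal{z_{n-1}}{s_n}}n-\lambda_n\scal{z_n}{g_n},\\
&\|z_n\|^2-\|z_{n-1}\|^2\leq\|s_n\|^2/n.
\end{align}
Hence $\EC{V_n}{\XX_n}-V_{n-1}$ is at most the right-hand side of \eqref{e:L1}
plus
\begin{equation}\label{e:L2}
-\frac{\eta-\eta^2}n\|s_n\|^2+\frac\eta n\|z_{n-1}\|^2
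+\eta\lambda_n\big(\|z_n\|^2+\|g_n\|^2\big).
\end{equation}
For large $n$ we have $1/n\leq\lambda_n$. Then, by \eqref{e:K} and
Proposition~\ref{p:det}\ref{p:i}, the last two terms in \eqref{e:L2} add up to at
most $(\lambda_nd_n+\lambda_{n-1}D_{n-1}/n)/8$. Also by \eqref{e:K},
$V_{n-1}\leq2\|s_n\|^2+2\lambda_{n-1}\varphi_{n-1}+\lambda_{n-1}D_{n-1}$ for large
$n$. Therefore, a.s.\ for large $n$,
\begin{align}
\EC{V_n}{\XX_n}
&\leq V_{n-1}-\frac1n\Big(\frac\eta2\|s_n\|^2+\lambda_{n-1}\varphi_{n-1}
+\frac{\lambda_{n-1}}8D_{n-1}\Big)+\lambda_n^2\sigma_n^2\nonumber\\
&\leq\Big(1-\frac\eta{4n}\Big)V_{n-1}+\lambda_n^2\sigma_n^2.
\end{align}
Set $2\beta=\min\{\eta/8,a-1/2\}$ and $W_n=n^{2\beta}V_n$. For $n\geq2$, we have
$n^{2\beta}(1-\eta/(4n))\leq(n-1)^{2\beta}$. Moreover,
$\sum n^{2\beta}\lambda_n^2<+\infty$. The $\XX_n$-measurable variables
$\max\{\EC{W_n}{\XX_n}-W_{n-1},0\}$ are thus a.s.\ summable, and $(W_n)$ converges
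by Lemma~\ref{l:prob}\ref{l:RS}. In view of \eqref{e:K} and
Proposition~\ref{p:det}\ref{p:v},
\begin{equation}\label{e:poly}
\|s_n\|+\|z_n\|+\|w_n\|=O(n^{-\beta}).
\end{equation}
We now fix $\delta=\alpha\eta/16$. Under \ref{a:e}, $\beta=\eta/16$ and hence
\begin{equation}\label{e:small}
\|w_n\|^\alpha=O(1/\ell_n).
\end{equation}

\smallskip\noindent\emph{Step 2: the noise.}
The vectors $e_n-\varepsilon_n$ are martingale differences. By \ref{a:d} and
\eqref{e:poly}, $\EC{\|e_n-\varepsilon_n\|^2}{\XX_n}=O(n^{-\beta\nu})$. Apply
Lemma~\ref{l:prob}\ref{l:MC} to $(e_n-\varepsilon_n)/\sqrt n$, and then
Kronecker's lemma. This gives $\sum_{k\leq n}\|e_k-\varepsilon_k\|^2=o(n)$ and the
first relation below. The second one then follows from the law of large numbers:
\begin{equation}\label{e:lln}
\sum_{k\leq n}(e_k-\varepsilon_k)=o(\sqrt n)\quad\text{and}\quad
\frac1n\sum_{k\leq n}\|e_k\|^2\to\varsigma^2,\quad\text{where}\quad
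\varsigma^2=\EE\|\varepsilon_1\|^2.
\end{equation}
In particular, $\sum_{k\leq n}\|e_k\|^2/k\lesssim1$, whence
\begin{equation}\label{e:quad}
\sum_{k\leq n}\lambda_k\|e_k\|^2\lesssim\ell_n.
\end{equation}

\smallskip\noindent\emph{Step 3: three pathwise inequalities.}
Set
\begin{equation}
S_n=\sum_{k\leq n}\|s_k\|^2,\quad Z_n=nz_n=\sum_{k\leq n}s_k,\quad
M_n=\sum_{k\leq n}\scal{s_k-\lambda_kg_k}{e_k}.
\end{equation}
By \eqref{e:sum} and Proposition~\ref{p:det}\ref{p:i},
$\sum\lambda_k^2\|g_k\|^2<+\infty$. So Lemma~\ref{l:prob}\ref{l:MB} gives
\begin{equation}\label{e:M}
|M_n|\lesssim1+\sqrt{S_n}.
\end{equation}
First, divide Proposition~\ref{p:det}\ref{p:ii} by $\lambda_n$, sum, and use
\eqref{e:lam2}. For $1\leq m\leq n$, we obtain
\begin{multline}\label{e:R}
\frac{\|s_{n+1}\|^2}{\lambda_n}+\sum_{k=m}^nd_k\leq
\frac{\|s_m\|^2}{\lambda_{m-1}}+2\varphi_{m-1}
+\sum_{k=m}^n\frac{\|s_k\|^2}{\ell_k}\\
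+2|M_n-M_{m-1}|+\sum_{k=m}^n\lambda_k\|e_k\|^2.
\end{multline}
The first two terms on the right vanish if $m=1$.

Second, since $B$ is Lipschitzian, \ref{a:c} provides $C>0$ such that
$\|Bx-Qx\|\leq C\|x\|^{1+\alpha}$ for every $x\in\HH$. Because
$\sum_{k\leq n}Q(w_k-x_n)=0$ and $\|\cdot\|^{1+\alpha}$ is convex,
$\|\sum_{k\leq n}(Bw_k-Bx_n)\|\leq2C\sum_{k\leq n}\|w_k\|^{1+\alpha}$. Thus
Proposition~\ref{p:det}\ref{p:iv} yields
\begin{equation}\label{e:B}
\Big\|nr_n+\sum_{k\leq n}e_k\Big\|\leq\Theta_n,\quad\text{where}\quad
\Theta_n=\frac{\|s_{n+1}\|}{\lambda_n}+\sum_{k\leq n}\frac{\|s_k\|}{\ell_k}
+2C\sum_{k\leq n}\|w_k\|^{1+\alpha}.
\end{equation}
By \eqref{e:lln}, the theorem will follow once we show that
$\Theta_n=o(\sqrt n)$. We also note that \eqref{e:zr}, \eqref{e:B}, and
Lemma~\ref{l:prob}\ref{l:MB} give
\begin{equation}\label{e:Z}
\|Z_n\|\lesssim\sqrt n+\Theta_n.
\end{equation}

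Third, summation by parts and \eqref{e:step} give
$S_n=\scal{Z_n}{s_{n+1}}+\sum_{k\leq n}\lambda_k\scal{Z_k}{g_k+e_k}$. We bound the
terms in $g_k$ by Cauchy--Schwarz and those in $e_k$ by
Lemma~\ref{l:prob}\ref{l:MB}, and we get
\begin{equation}\label{e:I}
S_n\lesssim1+\|Z_n\|\,\|s_{n+1}\|
+\Big(\sum_{k\leq n}\lambda_k^2\|Z_k\|^2\Big)^{1/2}\big(1+\sqrt{D_n}\big).
\end{equation}

\smallskip\noindent\emph{Step 4: a bootstrap.}
We claim that
\begin{equation}\label{e:claim}
S_n\lesssim\ell_n^{3/2},\qquad\|Z_n\|\lesssim\sqrt n,\qquad
\sum_{k\leq n}\|w_k\|^{1+\alpha}=o(\sqrt n).
\end{equation}
\begin{itemize}[leftmargin=*]
\item
Suppose that \ref{a:e} holds. Define the nondecreasing sequence
\begin{equation}
T_n=1+\max_{1\leq k\leq n+1}\frac{\sqrt k\,\|s_k\|}{\ell_k}.
\end{equation}
For $k\leq n+1$, we have $\|s_k\|\leq T_n\ell_k/\sqrt k$ and
$\|z_k\|\leq2T_n\ell_k/\sqrt k$. By Proposition~\ref{p:det}\ref{p:v},
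$\|w_k\|=O(T_n\ell_k/\sqrt k)$, uniformly in $k\leq n+1$. With \eqref{e:small} and
\eqref{e:lam2}, this gives $\Theta_n=O(T_n\sqrt n)$. By \eqref{e:Z},
\begin{equation}\label{e:ZT}
\|Z_n\|\lesssim T_n\sqrt n,\quad\text{and hence}\quad
\sum_{k\leq n}\lambda_k^2\|Z_k\|^2\lesssim T_n^2\ell_n^2.
\end{equation}
The definition of $T_n$ also gives $S_n\lesssim T_n^2\ell_n^2$ and
$\sum_{k\leq n}\|s_k\|^2/\ell_k\lesssim T_n^2\ell_n$. So \eqref{e:R} with $m=1$,
\eqref{e:quad}, and \eqref{e:M} yield $D_n\lesssim T_n^2\ell_n$. Inserting these
bounds in \eqref{e:I} improves the estimate of $S_n$ to
\begin{equation}\label{e:ST}
S_n\lesssim T_n^2\ell_n^{3/2}.
\end{equation}
By \eqref{e:lam2}, $\sum_{i/2<k\leq i}\|s_k\|^2/\ell_k\leq\sqrt2S_i/\ell_i$ for
every $i$. The set $\{1,\dots,n\}$ is covered by $O(1+\ln n)$ such blocks with
$i\leq n$, so $\sum_{k\leq n}\|s_k\|^2/\ell_k\lesssim T_n^2\ell_n^{1/2}$.
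Moreover, $|M_n|\lesssim T_n\ell_n^{3/4}$ by \eqref{e:M}. A second use of
\eqref{e:R} with $m=1$ now gives
\begin{equation}
\frac{(n+1)\|s_{n+1}\|^2}{\ell_{n+1}^2}\leq
\frac{2\|s_{n+1}\|^2}{\lambda_n\ell_n}\lesssim T_n^2\ell_n^{-1/4}+1.
\end{equation}
Since $\ell_n$ outgrows every power of $\ln n$, there exist an integer $j$ and a
finite random constant $C'$ such that, for every $n$,
$\sqrt{n+1}\,\|s_{n+1}\|/\ell_{n+1}\leq T_n/2+C'(1+\ln n)^j$. The right-hand side
is nondecreasing in $n$. Taking maxima, we get $T_n\leq T_n/2+O((1+\ln n)^j)$,
i.e., $T_n\lesssim1$. The first two claims in \eqref{e:claim} follow from
\eqref{e:ST} and \eqref{e:ZT}. Finally,
$\sum_{k\leq n}\|w_k\|^{1+\alpha}\lesssim\ell_n^{1+\alpha}n^{(1-\alpha)/2}$, and
this gives the third claim because $\delta(1+\alpha)<\alpha/2$.
\item
Suppose that \ref{a:f} holds. Since $w_n\to0$, \ref{a:c} gives
$\|w_n\|^2\leq C''\scal{w_n}{Bw_n}$ for some $C''$ and large $n$. Hence
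$\|w_n\|^2+\|s_n\|^2\leq C'''d_n$ for some $C'''$ and large $n$. As
$\ell_n\to+\infty$, we get $\sum_{k\leq n}\|s_k\|^2/\ell_k\leq D_n/4+O(1)$. By
\eqref{e:M}, $2|M_n|\leq D_n/4+O((1+\ln n)^j)$ for some $j$. So \eqref{e:R} with
$m=1$ and \eqref{e:quad} yield $\|s_{n+1}\|^2/\lambda_n+D_n\lesssim\ell_n$.
Therefore
\begin{equation}
S_n+\sum_{k\leq n}\|w_k\|^2\lesssim\ell_n\quad\text{and}\quad
\|s_n\|\lesssim\ell_n/\sqrt n.
\end{equation}
By H\"older's inequality,
$\sum_{k\leq n}\|w_k\|^{1+\alpha}\lesssim n^{1-a(1+\alpha)/2}$, and this exponent
is less than $1/2$. Thus $\Theta_n\lesssim\sqrt n$, and \eqref{e:claim} follows
from \eqref{e:Z}.
\end{itemize}

\smallskip\noindent\emph{Step 5: conclusion.}
Fix $\theta\in\left]0,1/2\right[$. The interval $[(1-\theta)n,n]$ contains at least
$\theta n$ integers, so one of them, say $m$, satisfies
$\|s_m\|^2\leq S_n/(\theta n)$. We estimate the right-hand side of \eqref{e:R} for
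this $m$ and large $n$. By \eqref{e:claim}, \eqref{e:lam2}, and \eqref{e:M},
\begin{equation}
\begin{cases}
\dfrac{\|s_m\|^2}{\lambda_{m-1}}+\displaystyle\sum_{k=m}^n\dfrac{\|s_k\|^2}{\ell_k}
\leq\Big(\dfrac1\theta+\sqrt2\Big)\dfrac{S_n}{\ell_n}\lesssim\ell_n^{1/2}\\[3mm]
\varphi_{m-1}\leq\|Z_{m-1}\|^2/(m-1)\lesssim1\\[1mm]
|M_n-M_{m-1}|\lesssim\ell_n^{3/4}.
\end{cases}
\end{equation}
The second line uses $\scal{x_{m-1}}{v_{m-1}}\leq\|x_{m-1}+v_{m-1}\|^2$. All these
terms are $o(\ell_n)$. Since $\lambda_m\leq2\ell_n/n$, \eqref{e:lln} gives
$\sum_{k=m}^n\lambda_k\|e_k\|^2\leq(2\theta\varsigma^2+o(1))\ell_n$. Thus
\begin{equation}
\limsup_{n\to+\infty}\frac{\|s_{n+1}\|^2}{n\lambda_n^2}
=\limsup_{n\to+\infty}\frac{\|s_{n+1}\|^2}{\lambda_n\ell_n}\leq2\theta\varsigma^2.
\end{equation}
Letting $\theta\downarrow0$, we obtain $\|s_{n+1}\|/\lambda_n=o(\sqrt n)$, and in
turn $\|s_k\|/\ell_k=o(k^{-1/2})$. Together with \eqref{e:claim}, this shows that
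$\Theta_n=o(\sqrt n)$. Finally, \eqref{e:main} follows from \eqref{e:B} and
\eqref{e:lln}.
\end{proof}

\begin{remark}\label{r:hyp}
Assumption \ref{a:b} is an isolated calmness condition on $(A+B)^{-1}$
\cite{DoRo}. It makes $\xb$ the only solution, but it allows the perturbed
problems to have several solutions. It holds in each of the following cases.
\begin{enumerate}
\item $A+B$ is strongly monotone.
\item $A+B=\partial\phi$, where $\phi$ is convex and
$\phi(x)\geq\phi(\xb)+c\|x-\xb\|^2$ for some $c>0$ and all $x$ in a ball
of center $\xb$ and radius $\rho'>0$. Indeed, by convexity, $r\in\partial\phi(x)$
implies that $\|r\|\geq c\min\{\|x-\xb\|,\rho'\}$.
\item\label{r:poly} $\HH$ is finite-dimensional, $\gra A$ is a finite union of
polyhedra, $B$ is affine, and $F$ is a singleton. This follows from Robinson's
theorem that polyhedral multifunctions are locally upper Lipschitzian \cite{Robi}.
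\end{enumerate}
Some such assumption is needed, since $r_n\equiv0$ if $A=B=0$.
\end{remark}

We now derive limit laws from \eqref{e:main}. Directional derivatives are
one-sided and need not be linear in the direction.

\begin{corollary}\label{c:law}
In the setting of Theorem~\ref{t:2}, let $\Sigma$ be the covariance operator of
$\varepsilon_1$, let $G$ be a centered Gaussian vector with covariance $\Sigma$,
and set $\Psi=(A+B)^{-1}$. Then the following hold.
\begin{enumerate}
\item\label{c:i}
$\sqrt n\,r_n\Rightarrow G$ and
$\limsup\sqrt{n/(2\ln\ln n)}\,\|r_n\|=\|\Sigma\|^{1/2}$ a.s.
\item\label{c:ii}
Suppose that $\Psi$ is single-valued and Lipschitzian near $0$. Then
$x_n=\Psi(-\eb_n)+o(n^{-1/2})$ a.s. If $\Psi$ is also directionally differentiable
at $0$, then $\sqrt n(x_n-\xb)\Rightarrow\Psi'(0;G)$.
\item\label{c:iii}
Suppose that $\HH$ is finite-dimensional, that $\Sigma$ is invertible, and that
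$J_{\gamma A}$ is directionally differentiable at $\zb=\xb-\gamma B\xb$, which is
the case whenever $A$ is semialgebraic. Then, for almost every $u\in\HH$, the
equation
\begin{equation}\label{e:lim}
h=J_{\gamma A}'(\zb;h-\gamma Qh+\gamma u)
\end{equation}
has a unique solution $h=\Phi(u)$, and $\sqrt n(x_n-\xb)\Rightarrow\Phi(G)$.
\end{enumerate}
\end{corollary}
\begin{proof}
\ref{c:i}: Combine \eqref{e:main} with the central limit theorem and the law of
the iterated logarithm for square integrable i.i.d.\ vectors in a Hilbert space
\cite[Chapters~8 and~10]{LT}.

\ref{c:ii}: For large $n$, $x_n=\Psi(r_n)$, which gives the first claim. If
$\Psi$ is Lipschitzian and directionally differentiable, then
$\sqrt n(\Psi(u_n'/\sqrt n)-\xb)\to\Psi'(0;u)$ whenever $u_n'\to u$. The second
claim follows from \ref{c:i} and the extended continuous mapping theorem
\cite[Theorem~18.11]{vdV}.

\ref{c:iii}: If $A$ is semialgebraic, the difference quotients of $J_{\gamma A}$
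along a ray are bounded semialgebraic functions of one variable, so they have a
limit. In general, the difference quotients at $\zb$ are firmly nonexpansive.
They therefore converge locally uniformly, and $J_{\gamma A}'(\zb;\cdot)$ is firmly
nonexpansive. Hence, if $(u,h)$ and $(u',h')$ satisfy \eqref{e:lim}, then
$\scal{h-h'}{u-u'}\geq\scal{h-h'}{Q(h-h')}\geq0$. The solution map $\Phi$ of
\eqref{e:lim} is thus monotone, and it has a closed graph. A monotone operator in
finite dimension has at most one value outside a Lebesgue null set \cite{Zara}.
By \ref{c:i} and Theorem~\ref{t:2}\ref{a:b}, the sequence
$(\sqrt n\,r_n,\sqrt n(x_n-\xb))$ is tight. Since
$x_n=J_{\gamma A}(x_n-\gamma Bx_n+\gamma r_n)$, each of its limit laws is carried
by the graph of $\Phi$. The first marginal of such a law is that of $G$, which is
equivalent to Lebesgue measure. So $\Phi(u)$ is a singleton for almost every $u$,
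and the only limit law is that of $(G,\Phi(G))$.
\end{proof}

When $\Psi$ is not differentiable, the usual efficiency theory does not apply to
the error $x_n-\xb$. It does apply to the residual. The next result shows that,
for every $A$, the law in Corollary~\ref{c:law}\ref{c:i} cannot be improved on
local perturbations of a given problem.

\begin{proposition}\label{p:opt}
Suppose that $\HH$ is finite-dimensional, that $A$, $B$, and $(\lambda_n)$ are as
in Theorem~\ref{t:2}, and that $\xi_1$ and $G$ are centered Gaussian vectors with
invertible covariance $\Sigma$. For $\theta\in\HH$, consider the problem
$0\in Ax+Bx-\theta$ with the samples $b_\theta(x,\xi_k)=Bx-\theta+\xi_k$.
\begin{enumerate}
\item\label{p:opti}
Let $h\in\HH$ and $\theta=h/\sqrt n$. The residual of Algorithm~\ref{algo:1}
after $n$ iterations on this problem, multiplied by $\sqrt n$, converges in law
to $G$.
\item\label{p:optii}
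Let $c,t>0$ and let $\theta=h/\sqrt n$, where $h$ is drawn from the centered
Gaussian law with covariance $c\Sigma$. Every method that makes $n$ adaptive
queries and returns a pair $(\widehat x,\widehat v)\in\gra A$ satisfies
\begin{equation}
\PP\big(\sqrt n\,\|\widehat v+B\widehat x-\theta\|\leq t\big)
\leq\PP\big(\|G\|\leq t\sqrt{1+1/c}\big).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Given $B$, the answers to the queries are equivalent to the observations
$Y_k=\xi_k-\theta$. Let $\overline Y_n$ be their mean.

\ref{p:opti}: The vector $\widehat\theta_n=\gamma^{-1}(z_n-x_n)+Bx_n$ is a fixed
function of the observations, and the residual is $\widehat\theta_n-\theta$. If
$\theta=0$, Theorem~\ref{t:2} shows that
$\sqrt n(\widehat\theta_n+\overline Y_n)\to0$ in probability. The laws of
$(Y_1,\dots,Y_n)$ for $\theta=h/\sqrt n$ are contiguous to those for $\theta=0$
\cite[Chapter~6]{vdV}, so the same holds for $\theta=h/\sqrt n$. It remains to note
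that $-\sqrt n(\overline Y_n+\theta)$ has the law of $G$.

\ref{p:optii}: The posterior law of $\theta$ is Gaussian with covariance
$c\Sigma/((1+c)n)$. By Anderson's inequality \cite[Lemma~8.5]{vdV}, among the balls
of a given radius, the one centered at the posterior mean has the largest
posterior probability.
\end{proof}

\begin{remark}\label{r:lit}
We compare our results with the closest earlier work and indicate the ideas that
we have borrowed.
\begin{enumerate}
\item
If $A=0$, Theorem~\ref{t:2}\ref{a:f} is a form of the Polyak--Juditsky theorem
\cite{PJ}, with the classical range of exponents. The summation by parts in
Proposition~\ref{p:det}\ref{p:iv} comes from that paper.
\item
In \cite{DDJ,DR}, the solution depends smoothly on perturbations and the limit is
Gaussian. Corollary~\ref{c:law}\ref{c:ii} gives the same law when $\Psi$ is
differentiable at $0$. It also covers the nonlinear limits of \cite{KR,Shap} and
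infinite-dimensional spaces. On the other hand, \cite{DDJ} allows nonmonotone
problems and stochastic subgradients, which we do not treat.
\item
If the averaging is removed from \eqref{e:algo}, so that $z_n=s_n$ and $w_n=x_n$,
one obtains the backward-forward method of \cite{APR}. Its stochastic version is
studied in \cite{MQ} through the normal map. Almost sure weak convergence of that
version with persistent noise is proved in \cite{CCP}; see also \cite{CM} for
stochastic fixed point iterations. The role of Theorem~\ref{t:1} is to show that
the efficient method keeps this global guarantee.
\item
Querying at $nx_n-(n-1)x_{n-1}$, so that the mean of the samples approximates
$Bx_n$, is the implicit gradient transport of \cite{Arno}, introduced there for
smooth unconstrained minimization. For composite least squares, dual averaging is
shown in \cite{FB} to have the rate $O(1/n)$ in function values.
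\item
If $u_n\equiv0$ and $\lambda_n\equiv1$, then \eqref{e:algo} is Halpern's iteration
\cite{Halp} for $J_{\gamma A}$. Energies similar to $\varphi_n$ are familiar from
the analysis of this iteration and of its variants \cite{BN,Lied}. The cross term
in $V_n$ is a standard device for damped second-order dynamics.
\item
The variance-reduced methods of \cite{LK,Mou} evaluate each sample at two points
and impose Lipschitz conditions on the sampled operators. Worst-case residual
bounds for one-point oracles, such as those of \cite{CL,Fost}, carry logarithmic
factors, and \cite{Fost} shows that one such factor is unavoidable in the worst
case. Theorem~\ref{t:2} is of a different nature: it is asymptotic, it concerns a
fixed problem, and it identifies the leading term exactly.
\end{enumerate}
\end{remark}

\section{Applications}\label{sec:5}

Since no structure is required of $A$, our results pass to the splitting methods
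that reduce to Problem~\ref{prob:1} by a change of space or of metric. We give the
details for the primal-dual reduction of \cite{Cond,Vu}.

\subsection{An efficient stochastic primal-dual method}

\begin{problem}\label{prob:2}
Let $\GG$ be a separable real Hilbert space and let $L\colon\HH\to\GG$ be bounded
and linear. Let $f$ and $g$ be proper lower semicontinuous convex functions on
$\HH$ and $\GG$, and let $h\colon\HH\to\RR$ be convex with a
$\vartheta^{-1}$-Lipschitzian gradient. Define on $\HH\oplus\GG$
\begin{equation}
\boldsymbol A(x,y)=(\partial f(x)+L^*y)\times(\partial g^*(y)-Lx)
\quad\text{and}\quad\boldsymbol B(x,y)=(\nabla h(x),0).
\end{equation}
Assuming that $\boldsymbol A+\boldsymbol B$ has a zero, find one. Its first
component minimizes $f+g\circ L+h$ and its second component solves the dual
problem.
\end{problem}

\begin{algorithm}\label{algo:2}
Let $\tau_1,\tau_2>0$ satisfy $1/\tau_1-\tau_2\|L\|^2>1/(2\vartheta)$ and let
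$(\lambda_n)_{n\geq1}$ be as in Algorithm~\ref{algo:1}. Let
$(s_1,t_1)\in\HH\oplus\GG$, set
$(\overline s_0,\overline t_0)=(x_0,y_0)=(0,0)$, and iterate
\begin{equation}
\begin{array}{l}
\text{for}\;n=1,2,\dots\\
\left\lfloor
\begin{array}{l}
(\overline s_n,\overline t_n)
=(1-1/n)(\overline s_{n-1},\overline t_{n-1})+(s_n,t_n)/n\\
x_n=\prox_{\tau_1f}(\tau_1\overline s_n)\\
y_n=\prox_{\tau_2g^*}\big(\tau_2(\overline t_n+2Lx_n)\big)\\
(w_n,q_n)=n(x_n,y_n)-(n-1)(x_{n-1},y_{n-1})\\
s_{n+1}=s_n+\lambda_n\big(w_n/\tau_1-L^*q_n-b(w_n,\xi_n)-s_n\big)\\
t_{n+1}=t_n+\lambda_n\big(q_n/\tau_2-Lw_n-t_n\big).
\end{array}
\right.
\end{array}
\end{equation}
\end{algorithm}

\begin{proposition}\label{p:pd}
Suppose that $b$ and $(\xi_n)$ satisfy Theorem~\ref{t:2}\ref{a:a} with
$B=\nabla h$. Then the following hold.
\begin{enumerate}
\item
$(x_n,y_n)$ converges weakly a.s.\ to a random solution to Problem~\ref{prob:2}.
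\item
Suppose that $\boldsymbol A+\boldsymbol B$ satisfies Theorem~\ref{t:2}\ref{a:b} at
$(\xb,\overline y)$, that $\nabla h$ and $b$ satisfy \ref{a:c} and \ref{a:d} at
$\xb$, and that $\lambda_n=n^{-1}\exp(\sqrt{1+\ln n}-1)$. Then a.s.
\begin{equation}
\begin{cases}
0\in\partial f(x_n)+L^*y_n+\dfrac1n\displaystyle\sum_{k\leq n}b(\xb,\xi_k)
+\nabla h(x_n)-\nabla h(\xb)+o(n^{-1/2})\\
0\in\partial g^*(y_n)-Lx_n+o(n^{-1/2}).
\end{cases}
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Set $\boldsymbol V(x,y)=(x/\tau_1-L^*y,\,y/\tau_2-Lx)$. Since
$\tau_1\tau_2\|L\|^2<1$, this operator is self-adjoint and strongly positive, so it
defines an equivalent scalar product. For this scalar product,
$\boldsymbol V^{-1}\boldsymbol A$ is maximally monotone. For $d\in\HH$, the
squared new norm of $\boldsymbol V^{-1}(d,0)$ is
\begin{equation}
\scal{d}{(\Id/\tau_1-\tau_2L^*L)^{-1}d}\leq\|d\|^2/(1/\tau_1-\tau_2\|L\|^2).
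\end{equation}
Hence $\boldsymbol V^{-1}\boldsymbol B$ is cocoercive with constant
$\vartheta(1/\tau_1-\tau_2\|L\|^2)>1/2$. The formulas for $x_n$ and $y_n$ say that
$(x_n,y_n)=(\boldsymbol V+\boldsymbol A)^{-1}(\overline s_n,\overline t_n)$.
Therefore, in the variables $\boldsymbol V^{-1}(s_n,t_n)$, Algorithm~\ref{algo:2}
is Algorithm~\ref{algo:1} applied to $\boldsymbol V^{-1}\boldsymbol A$ and
$\boldsymbol V^{-1}\boldsymbol B$ with $\gamma=1$. Assumptions
\ref{a:a}--\ref{a:d} are preserved by this change of metric. We apply
Theorems~\ref{t:1} and~\ref{t:2}, and multiply \eqref{e:main} by $\boldsymbol V$.
\end{proof}

\subsection{Examples}

The first example shows that averaging after the resolvent cannot replace
averaging inside it.

\begin{example}\label{ex:1}
Let $\HH=\RR$, let $A$ be the normal cone operator of $\left[0,+\infty\right[$, and
let $b(x,\xi)=x+\xi$, where $\xi$ is uniform on $\{-1,1\}$. Then $\xb=0$ and strict
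complementarity fails. By Corollary~\ref{c:law}\ref{c:ii},
Algorithm~\ref{algo:1} with $\lambda_n=n^{-a}$ and $1/2<a<1$ satisfies
$\sqrt n\,x_n\Rightarrow\max\{G,0\}$, where $G$ is standard Gaussian.

Now consider the classical iteration $p_1=0$,
$p_{n+1}=\max\{0,p_n-\gamma_n(p_n+\xi_n)\}$, with $\gamma_n=n^{-a}$. With
$t_n=(1-\gamma_n)p_n\geq0$, a direct computation gives
\begin{equation}
t_n^2+\gamma_n^2/2\leq\EC{p_{n+1}^2}{p_n}\leq t_n^2+\gamma_n^2
\quad\text{and}\quad
\EC{p_{n+1}^4}{p_n}\leq t_n^4+6t_n^2\gamma_n^2+\gamma_n^4.
\end{equation}
Since $\gamma_n/\gamma_{n+1}=1+o(\gamma_n)$, induction shows that
$\EE p_n^2/\gamma_n$ stays between two positive constants for $n\geq2$, and that
$\EE p_n^4=O(\gamma_n^2)$. By H\"older's inequality,
$\EE p_n\geq(\EE p_n^2)^{3/2}(\EE p_n^4)^{-1/2}\geq c\,n^{-a/2}$ for some $c>0$.
The mean $\overline p_n$ of $p_1,\dots,p_n$ thus satisfies
$\EE\overline p_n\geq c'n^{-a/2}$ for some $c'>0$, and
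$\EE\overline p_n^2=O(n^{-a})$. By the Paley--Zygmund inequality,
$\liminf\PP(\overline p_n\geq c'n^{-a/2}/2)>0$. So $(\sqrt n\,\overline p_n)$ is
not even tight.
\end{example}

The second example concerns the least squares model of \cite[Section~5.2]{CP}.

\begin{example}\label{ex:2}
Let $\HH=\RR^N$ and let $f$ be any proper lower semicontinuous convex function on
$\HH$. Let $\xi_k=(K_k,c_k)$ be i.i.d.\ pairs of a matrix and a vector with finite
fourth moments. To minimize $f(x)+\frac12\EE\|K_1x-c_1\|^2$, we take $A=\partial f$
and $b(x,\xi_k)=K_k^\top(K_kx-c_k)$. Then $B$ is affine with linear part
$Q=\EE K_1^\top K_1$. Assumption \ref{a:a} holds, as do \ref{a:c} and \ref{a:d}
with $\alpha=1$ and $\nu=2$. If $f$ is polyhedral, as in the Lasso, then
\ref{a:b} holds whenever the minimizer is unique, even if $Q$ is singular
(Remark~\ref{r:hyp}\ref{r:poly}).

Suppose now that $Q$ is invertible, that $f$ is arbitrary, and that
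$\lambda_n=n^{-a}$ with $1/2<a<1$. Set $Q_n=n^{-1}\sum_{k\leq n}K_k^\top K_k$. For
large $n$, the estimator $\widehat x_n$ which minimizes
$f(x)+(2n)^{-1}\sum_{k\leq n}\|K_kx-c_k\|^2$ is unique, and
\begin{equation}
\widehat x_n=\Psi\big({-\eb_n}-(Q_n-Q)(\widehat x_n-\xb)\big).
\end{equation}
Here $\Psi$ is Lipschitzian, and $\|\eb_n\|+\|Q_n-Q\|\lesssim n^{-1/2}$ by
Lemma~\ref{l:prob}\ref{l:MB}. Hence
$\|\widehat x_n-\xb\|\lesssim n^{-1/2}$ and
$\|\widehat x_n-\Psi(-\eb_n)\|\lesssim1/n$. By Corollary~\ref{c:law}\ref{c:ii},
\begin{equation}
x_n=\widehat x_n+o(n^{-1/2})\quad\text{a.s.}
\end{equation}
Thus, for every convex penalty, one pass over the data with $O(N)$ memory
reproduces the penalized least squares estimator to first order.
\end{example}

\begin{thebibliography}{99}
\setlength{\itemsep}{1pt}
\small

\bibitem{Arno}
S. M. R. Arnold, P.-A. Manzagol, R. Babanezhad, I. Mitliagkas, and N. Le Roux,
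Reducing the variance in online optimization by transporting past gradients,
\emph{Adv. Neural Inf. Process. Syst.}, vol. 32, 2019.

\bibitem{APR}
H. Attouch, J. Peypouquet, and P. Redont,
Backward-forward algorithms for structured monotone inclusions in Hilbert spaces,
\emph{J. Math. Anal. Appl.}, vol. 457, pp. 1095--1117, 2018.

\bibitem{BC}
H. H. Bauschke and P. L. Combettes,
\emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces}, 2nd ed.
Springer, New York, 2017.

\bibitem{BN}
R. I. Bo\c{t} and D.-K. Nguyen,
Fast Krasnosel'ski\u{\i}--Mann algorithm with a convergence rate of the fixed
point iteration of $o(1/k)$,
\emph{SIAM J. Numer. Anal.}, vol. 61, pp. 2813--2843, 2023.

\bibitem{CL}
L. Chen and L. Luo,
Near-optimal algorithms for making the gradient small in stochastic minimax
optimization, arXiv:2208.05925.

\bibitem{CM}
P. L. Combettes and J. I. Madariaga,
A geometric framework for stochastic iterations, arXiv:2504.02761.

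\bibitem{CP}
P. L. Combettes and J.-C. Pesquet,
Stochastic approximations and perturbations in forward-backward splitting for
monotone operators,
\emph{Pure Appl. Funct. Anal.}, vol. 1, pp. 13--37, 2016.

\bibitem{Cond}
L. Condat,
A primal-dual splitting method for convex optimization involving Lipschitzian,
proximable and linear composite terms,
\emph{J. Optim. Theory Appl.}, vol. 158, pp. 460--479, 2013.

\bibitem{CCP}
D. Cortild, C. Cartis, and J. Peypouquet,
Stochastic Krasnoselskii--Mann iterations: Convergence without uniformly bounded
variance, arXiv:2604.22581.

\bibitem{DDJ}
D. Davis, D. Drusvyatskiy, and L. Jiang,
Asymptotic normality and optimality in nonsmooth stochastic approximation,
\emph{Ann. Statist.}, vol. 52, pp. 1485--1508, 2024.

\bibitem{DoRo}
A. L. Dontchev and R. T. Rockafellar,
\emph{Implicit Functions and Solution Mappings}, 2nd ed.
Springer, New York, 2014.

\bibitem{DR}
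J. C. Duchi and F. Ruan,
Asymptotic optimality in stochastic optimization,
\emph{Ann. Statist.}, vol. 49, pp. 21--48, 2021.

\bibitem{FB}
N. Flammarion and F. Bach,
Stochastic composite least-squares regression with convergence rate $O(1/n)$,
\emph{Proc. Conf. Learning Theory}, 2017.

\bibitem{Fost}
D. J. Foster, A. Sekhari, O. Shamir, N. Srebro, K. Sridharan, and B. Woodworth,
The complexity of making the gradient small in stochastic convex optimization,
\emph{Proc. Conf. Learning Theory}, 2019.

\bibitem{Halp}
B. Halpern,
Fixed points of nonexpanding maps,
\emph{Bull. Amer. Math. Soc.}, vol. 73, pp. 957--961, 1967.

\bibitem{KR}
A. J. King and R. T. Rockafellar,
Asymptotic theory for solutions in statistical estimation and stochastic
programming,
\emph{Math. Oper. Res.}, vol. 18, pp. 148--162, 1993.

\bibitem{LT}
M. Ledoux and M. Talagrand,
\emph{Probability in Banach Spaces}.
Springer, New York, 1991.

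\bibitem{LK}
S. Lee and D. Kim,
Accelerated algorithms for stochastic monotone inclusions with fixed queries,
arXiv:2609.35631.

\bibitem{Lied}
F. Lieder,
On the convergence rate of the Halpern-iteration,
\emph{Optim. Lett.}, vol. 15, pp. 405--418, 2021.

\bibitem{MQ}
A. Milzarek and J. Qiu,
Convergence of a normal map-based prox-SGD method under the KL inequality,
arXiv:2305.05828.

\bibitem{Mou}
W. Mou, K. Khamaru, M. J. Wainwright, P. L. Bartlett, and M. I. Jordan,
Optimal variance-reduced stochastic approximation in Banach spaces,
arXiv:2201.08518.

\bibitem{PJ}
B. T. Polyak and A. B. Juditsky,
Acceleration of stochastic approximation by averaging,
\emph{SIAM J. Control Optim.}, vol. 30, pp. 838--855, 1992.

\bibitem{RS}
H. Robbins and D. Siegmund,
A convergence theorem for non negative almost supermartingales and some
applications, in \emph{Optimizing Methods in Statistics}, pp. 233--257.
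Academic Press, New York, 1971.

\bibitem{Robi}
S. M. Robinson,
Some continuity properties of polyhedral multifunctions,
\emph{Math. Programming Stud.}, vol. 14, pp. 206--214, 1981.

\bibitem{Rupp}
D. Ruppert,
Efficient estimations from a slowly convergent Robbins--Monro process,
Technical Report 781, Cornell University, 1988.

\bibitem{Shap}
A. Shapiro,
Asymptotic properties of statistical estimators in stochastic programming,
\emph{Ann. Statist.}, vol. 17, pp. 841--858, 1989.

\bibitem{vdV}
A. W. van der Vaart,
\emph{Asymptotic Statistics}.
Cambridge University Press, Cambridge, 1998.

\bibitem{Vu}
B. C. V\~u,
A splitting algorithm for dual monotone inclusions involving cocoercive operators,
\emph{Adv. Comput. Math.}, vol. 38, pp. 667--681, 2013.

\bibitem{Zara}
E. H. Zarantonello,
Dense single-valuedness of monotone operators,
\emph{Israel J. Math.}, vol. 15, pp. 158--166, 1973.

\end{thebibliography}
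\end{document}
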